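\documentclass[12pt,a4paper]{amsart}
\allowdisplaybreaks[1]

\usepackage{amstext}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\sspan}{span}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\dt}{{\bullet}}

\begin{document}

\title[Linear relations among rooted tree maps]{Linear relations among rooted tree maps and quasisymmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Rooted tree maps are operators, indexed by rooted forests, which produce linear relations among multiple zeta values.
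 We determine all linear relations among these operators.
 They are generated by one identity for the grafting operator, and they coincide with the linear relations among the strict order quasisymmetric functions of forests.
 We also obtain a closed formula for every rooted tree map, an integral basis of the relations, and the minimal number of generating relations in each degree.
\end{abstract}

\maketitle

\section{Introduction}
The multiple zeta values (MZVs) are the real numbers
\[
 \zeta(k_1,\ldots,k_r):=\sum_{n_1>\cdots>n_r\ge1}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}}
 \qquad (k_1,\ldots,k_r\in\Z_{\ge1},\ k_1\ge2).
\]
Tanaka \cite{Tan19} attached to each rooted forest an operator on words, called a rooted tree map, and showed that these operators yield $\Q$-linear relations among MZVs.
Bachmann and Tanaka \cite{BT20} identified the resulting family with the linear part of Kawashima's relation \cite{Kaw09}.
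The rooted tree maps themselves are far from linearly independent.
Murahara, Tanaka, and Wakabayashi \cite{MTW24} found a basis of their span, which has only $2^{d-1}$ elements in degree $d$, and proved one infinite family of relations among them.
This leaves the problem of finding all the relations.
Our aim is to solve this problem.
We show that one identity generates every relation, and that the family in \cite{MTW24} is insufficient from degree $5$ on.

Let us fix the notation, which follows \cite{MTW24}.
Put $\fH:=\Q\langle x,y\rangle$, $\fH^1:=\Q+\fH y$, and $z:=x+y$.
Let $R$ be the linear operator on $\fH^1$ given by $R(1):=y$ and $R(wy):=w(x+2y)y$.
Let $\cH$ be the Connes--Kreimer Hopf algebra \cite{CK98}.
It has the non-planar rooted forests as a $\Q$-basis, is graded by the number of vertices, and has the disjoint union as its product.
We write $\I$ for the empty forest, $B(f)$ for the tree obtained by joining all roots of a forest $f$ to a new root, and $\dt:=B(\I)$.
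The coproduct is the algebra homomorphism satisfying
\[
 \Delta(B(f))=B(f)\otimes\I+(\mathrm{id}\otimes B)\Delta(f).
\]
By \cite{Tan19}, there is a unique algebra homomorphism $\rho\colon\cH\to\mathrm{End}_{\Q}(\fH)$, $f\mapsto\tilde f$, such that
\begin{align*}
 &\tilde\dt(x)=-\tilde\dt(y)=xy, \\
 &\widetilde{B(f)}(x)=-\widetilde{B(f)}(y)=R(\tilde f(x)) && (f\text{ a non-empty forest}), \\
 &\tilde f(vw)=\sum\tilde f_1(v)\tilde f_2(w) && \Bigl(v,w\in\fH,\ \Delta(f)=\sum f_1\otimes f_2\Bigr).
\end{align*}
The operators $\tilde f$ are the rooted tree maps.
If $f$ is a non-empty forest, then $\tilde f(x\fH y)$ is annihilated by the linear map $x^{k_1-1}y\cdots x^{k_r-1}y\mapsto\zeta(k_1,\ldots,k_r)$.

The space to be determined is $\ker\rho$.
We introduce linear operators $B_1,B_2,\ldots$ on $\cH$ by
\[
 B_1:=B,\qquad B_{k+1}(f):=\dt\,B_k(f)-B_k(\dt\,f)-B(B_k(f)).
\]
For $f,g\in\cH$, we set
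\[
 D(f,g):=B(f)B(g)-B(fB(g))-B(B(f)g)-B_2(fg).
\]
By a $B$-ideal we mean an ideal of $\cH$ which is stable under $B$.
An index is a possibly empty sequence $\bk=(k_1,\ldots,k_r)$ of positive integers; its weight is $|\bk|:=k_1+\cdots+k_r$ and its depth is $r$.
We put
\[
 m_{\bk}:=B_{k_r}\circ\cdots\circ B_{k_1}(\I)\in\cH.
\]
For a forest $f$, let $c(f,\bk)$ be the number of labelings of the vertices of $f$ by $1,\ldots,r$ in which the label $i$ occurs exactly $k_i$ times and every vertex has a larger label than each of its children.

\begin{thm}[Main theorem] \label{main}
 The following statements hold.
 \begin{enumerate}
  \item[(i)]
   For all $f,g\in\cH$, we have
   \[
    \rho(D(f,g))=0.
   \]
  \item[(ii)]
   The space $\ker\rho$ is the $B$-ideal generated by $\{D(f,g)\mid f,g\in\cH\}$.
  \item[(iii)]
   The operators $\widetilde m_{\bk}$ are linearly independent, and every forest $f$ satisfies
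   \[
    \tilde f=\sum_{\bk}c(f,\bk)\,\widetilde m_{\bk}.
   \]
 \end{enumerate}
\end{thm}

Let $\cU$ be the set of forests obtained from $\I$ by repeatedly applying $B$ and multiplying by $\dt$, in any order.
Theorem \ref{main} allows us to list the relations without redundancy.

\begin{cor} \label{Cor:basis}
 The set
 \[
  \Bigl\{f-\sum_{\bk}c(f,\bk)\,m_{\bk}\Bigm| f\text{ is a forest and }f\notin\cU\Bigr\}
 \]
 is a $\Q$-basis of $\ker\rho$, and a $\Z$-basis of the group of relations with integer coefficients.
 In particular, the rooted tree map of any forest is a unique $\Z$-linear combination of the maps $\tilde u$ $(u\in\cU)$.
\end{cor}

\begin{rem}
 That the maps $\tilde u$ $(u\in\cU)$ form a $\Q$-basis of $\rho(\cH)$ is \cite[Theorem 3.1]{MTW24}.
 Our proof does not use this theorem.
\end{rem}

\begin{rem}
 The operators $\widetilde m_{\bk}$ are given by a product formula (Lemma \ref{product}).
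 Theorem \ref{main} (iii) thus describes every rooted tree map in closed form; see \eqref{eq:closed}.
\end{rem}

It is natural to ask how many of the relations are needed to generate the others.
The answer is as follows.

\begin{thm} \label{Thm:generators}
 For $d\ge2$, every minimal set of homogeneous generators of the $B$-ideal $\ker\rho$ has exactly
 \[
  2^{d-2}-\frac1d\sum_{n\mid d}\mu\Bigl(\frac dn\Bigr)2^n
 \]
 elements of degree $d$, where $\mu$ is the M\"obius function.
\end{thm}

There is no relation in degree at most $3$, and the next values are the following.
\[
 \begin{array}{c|ccccccc}
  \text{degree} & 4&5&6&7&8&9&10\\ \hline
  \text{forests} & 9&20&48&115&286&719&1842\\
  \text{independent relations} & 1&4&16&51&158&463&1330\\
  \text{generators} & 1&2&7&14&34&72&157
 \end{array}
\]
We now compare our results with earlier ones.

\begin{ex}[Ladders; Murahara--Tanaka--Wakabayashi \cite{MTW24}] \label{Ex:ladder}
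 Put $\ell_n:=B^n(\I)$.
 For $m,n\ge1$, \cite[Theorem 3.2]{MTW24} states that $\ker\rho$ contains
 \[
  f_{m,n}:=\ell_m\ell_n-\sum_{i,j}B^{m+n-i-j-2}\bigl(\dt\,B(\ell_i\ell_j)\bigr)
  +\sum_{(i,j)\ne(0,0)}B^{m+n-i-j-1}(\dt\,\ell_i\ell_j),
 \]
 where $0\le i<m$ and $0\le j<n$.
 By definition,
 \begin{align*}
  D(\ell_i,\ell_j)
  &=\ell_{i+1}\ell_{j+1}-B(\ell_i\ell_{j+1})-B(\ell_{i+1}\ell_j)+B^2(\ell_i\ell_j) \\
  &\quad-\dt\,B(\ell_i\ell_j)+B(\dt\,\ell_i\ell_j).
 \end{align*}
 Apply $B^{m+n-i-j-2}$ and sum over $i$ and $j$.
 The first four terms telescope to $\ell_m\ell_n-\ell_{m+n}$, and hence
 \[
  f_{m,n}=\sum_{i,j}B^{m+n-i-j-2}\bigl(D(\ell_i,\ell_j)\bigr).
 \]
 So this family follows from the case of two ladders in Theorem \ref{main} (i).

 Since $f_{1,n}=0$ and $f_{m,n}=f_{n,m}$, its non-zero members of degree at most $5$ are $f_{2,2}$ and $f_{2,3}$.
 The tree $B(\dt^4)$ occurs in $D(\dt,\dt^2)$, but in none of $f_{2,3}$, $B(f_{2,2})$, and $\dt\,f_{2,2}$.
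 Therefore the relation $D(\dt,\dt^2)$ lies outside the $B$-ideal generated by the $f_{m,n}$.
\end{ex}

\begin{ex}[Derivations; Bachmann--Tanaka \cite{BT18}] \label{Ex:der}
 For $n\ge1$, let $\partial_n$ be the derivation on $\fH$ with $\partial_n(x)=-\partial_n(y)=xz^{n-1}y$, which gives the derivation relation of Ihara, Kaneko, and Zagier \cite{IKZ06}.
 It was shown in \cite{BT18} that $\partial_n\in\rho(\cH)$.
 Up to scalars, these derivations are the elements of depth one in our basis:
 \[
  \widetilde m_{(n)}=(-1)^{n-1}(2^n-1)\partial_n.
 \]
 Indeed, the left-hand side is a derivation by Proposition \ref{Leibniz}.
 Both sides annihilate $x+y$, and they agree at $x$ by Theorem \ref{MT} and Lemma \ref{product}.
\end{ex}

\section{Proof of Theorem \ref{main} (i)}
We work with the product $\diamond$ of Hirose, Murahara, and Onozuka \cite{HMO21}, with all words reversed.
It is the bilinear product on $\fH$ with unit $1$ such that
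\begin{align*}
 vx\diamond wx&=(v\diamond wx)x-(vy\diamond w)x, &
 vx\diamond wy&=(v\diamond wy)x+(vx\diamond w)y, \\
 vy\diamond wx&=(v\diamond wx)y+(vy\diamond w)x, &
 vy\diamond wy&=(v\diamond wy)y-(vx\diamond w)y
\end{align*}
for $v,w\in\fH$.

\begin{prop}[{\cite[Section 2]{HMO21}}] \label{diamond}
 The product $\diamond$ makes $\fH$ a commutative associative algebra, and
 \begin{equation} \label{eq:z}
  vz\diamond w=v\diamond wz=(v\diamond w)z\qquad(v,w\in\fH).
 \end{equation}
\end{prop}

Substituting $x=z-y$ in the last defining equation, we obtain
\begin{equation} \label{eq:yy}
 vy\diamond wy=\bigl(v\diamond wy+vy\diamond w-(v\diamond w)z\bigr)y.
\end{equation}
In particular, $\fH^1$ is a subalgebra.
Let $f\mapsto F_f$ be the unique algebra homomorphism $\cH\to(\fH^1,\diamond)$ satisfying
\[
 F_{B(f)}=R(F_f)\qquad(f\in\cH).
\]
The following result translates our problem into one about $\diamond$.

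\begin{thm}[{Murahara--Tanaka \cite{MT23}; \cite[Lemma 4.2]{MTW24}}] \label{MT}
 For $f\in\cH$ and $w\in\fH$, we have
 \[
  \tilde f(xw)=x(F_f\diamond w).
 \]
 Moreover, $\tilde f=0$ if and only if $F_f=0$.
\end{thm}

It follows that $\ker\rho$ is a $B$-ideal.
Let $u\mapsto u^-$ be the linear map $\fH^1\to\fH$ given by
\[
 1^-:=1,\qquad (wy)^-:=wy-wz=-wx.
\]
The two cases in the definition of $R$ then become the single formula
\begin{equation} \label{eq:R}
 R(u)=(2u-u^-)y\qquad(u\in\fH^1).
\end{equation}

\begin{lem} \label{minus}
 For $u_1,u_2\in\fH^1$, we have $(u_1\diamond u_2)^-=u_1^-\diamond u_2^-$.
\end{lem}
\begin{proof}
 There is nothing to prove if $u_1=1$ or $u_2=1$.
 For $v,w\in\fH$, equations \eqref{eq:yy} and \eqref{eq:z} give
 \begin{align*}
  (vy\diamond wy)^-
  &=vy\diamond wy-\bigl(v\diamond wy+vy\diamond w-(v\diamond w)z\bigr)z \\
  &=(vy-vz)\diamond(wy-wz). \qedhere
 \end{align*}
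\end{proof}

\begin{lem}[Key lemma for Theorem \ref{main} (i)] \label{key1}
 For $u,v\in\fH^1$, we have
 \[
  R(u)\diamond R(v)-R(u\diamond R(v))-R(R(u)\diamond v)
  =\bigl((u\diamond v)^--4(u\diamond v)\bigr)zy.
 \]
\end{lem}
\begin{proof}
 Put $a:=2u-u^-$ and $b:=2v-v^-$, so that $R(u)=ay$ and $R(v)=by$.
 By \eqref{eq:yy},
 \[
  R(u)\diamond R(v)=\bigl(a\diamond R(v)+R(u)\diamond b-(a\diamond b)z\bigr)y.
 \]
 Since $R(v)^-=R(v)-bz$, Lemma \ref{minus} and \eqref{eq:R} yield
 \begin{align*}
  R(u\diamond R(v))
  &=\bigl(2u\diamond R(v)-u^-\diamond(R(v)-bz)\bigr)y \\
  &=\bigl(a\diamond R(v)+(u^-\diamond b)z\bigr)y.
 \end{align*}
 Symmetrically, $R(R(u)\diamond v)=\bigl(R(u)\diamond b+(a\diamond v^-)z\bigr)y$.
 The left-hand side of the lemma is therefore
 \[
  -(a\diamond b+u^-\diamond b+a\diamond v^-)zy
  =\bigl(u^-\diamond v^--(a+u^-)\diamond(b+v^-)\bigr)zy.
 \]
 As $a+u^-=2u$ and $b+v^-=2v$, one more use of Lemma \ref{minus} completes the proof.
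\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
 Put $E(f,g):=B(f)B(g)-B(fB(g))-B(B(f)g)$.
 By Lemma \ref{key1}, the polynomial $F_{E(f,g)}$ depends only on $F_f\diamond F_g=F_{fg}$.
 Hence it equals $F_{E(fg,\I)}$.
 Since $E(fg,\I)=B_2(fg)$, we get $F_{D(f,g)}=0$, and Theorem \ref{MT} applies.
\end{proof}

\section{Proofs of Theorem \ref{main} (ii) and (iii)}
Let $J$ be the $B$-ideal generated by all $D(f,g)$.
It is graded, and $J\subset\ker\rho$ by Section 2.
We first determine $\cH/J$ (Theorem \ref{presentation}), and then show that $\rho$ is injective on it.
A subscript $d$ denotes the part of degree $d$.

\begin{lem} \label{spanning}
 The set $\cU$ spans $\cH/J$.
 In particular, $\dim\cH_d/J_d\le\#\cU_d\le2^{d-1}$ for $d\ge1$.
\end{lem}
\begin{proof}
 The space $V:=\sspan\cU+J$ contains $\I$ and is stable under $B$ and under multiplication by $\dt$.
 We show that it contains every non-empty forest $f$, by induction on the degree of $f$ and, for a fixed degree, on the number of components.
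 If $f$ is a tree, then $f=B(g)$ with $g$ of smaller degree, and so $f\in V$.
 Otherwise we can write $f=B(g_1)B(g_2)h$ with forests $g_1,g_2,h$.
 Then $f-D(g_1,g_2)h$ equals
 \[
  \bigl(B(g_1B(g_2))+B(B(g_1)g_2)-B(\dt\,g_1g_2)-B^2(g_1g_2)\bigr)h+\dt\,B(g_1g_2)h.
 \]
 The first four forests have fewer components than $f$, and the last one is $\dt$ times a forest of smaller degree.
 Thus $f\in V$.
 Finally, $\cU_1=\{\dt\}$ and $\#\cU_{d+1}\le2\,\#\cU_d$.
\end{proof}

Let $\QSym\subset\Q[[t_1,t_2,\ldots]]$ be the algebra of quasisymmetric functions, with the basis
\[
 M_{\bk}:=\sum_{1\le n_1<\cdots<n_r}t_{n_1}^{k_1}\cdots t_{n_r}^{k_r}\qquad(M_{\varnothing}:=1).
\]
Its dimension in degree $d\ge1$ is $2^{d-1}$.
For $k\ge1$, let $P_k$ be the linear operator on $\QSym$ which sends $M_{(k_1,\ldots,k_r)}$ to $M_{(k_1,\ldots,k_r,k)}$.
Comparing the largest summation variables of the two factors, we find
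\begin{equation} \label{eq:harmonic}
 P_k(u)P_l(v)=P_k(uP_l(v))+P_l(P_k(u)v)+P_{k+l}(uv)\qquad(u,v\in\QSym).
\end{equation}
The strict order quasisymmetric function of a forest $f$ is
\[
 \Gamma(f):=\sum_{\varphi}\prod_{p}t_{\varphi(p)}=\sum_{\bk}c(f,\bk)M_{\bk}.
\]
Here $p$ runs over the vertices of $f$, and $\varphi$ over the labelings by positive integers in which every vertex has a larger label than each of its children.
The first expression shows that $\Gamma$ extends to an algebra homomorphism $\cH\to\QSym$.
Since the root of a tree is the only vertex with the largest label, we also have $\Gamma\circ B=P_1\circ\Gamma$.

\begin{rem}
 The function $\Gamma(f)$ is a generating function of $P$-partitions in the sense of Gessel \cite{Ges84}; for the homomorphism $\cH\to\QSym$, see Hoffman \cite{Hof09}.
 The next theorem is an analogue of Murua's description \cite{Mur06} of the shuffle algebra as a quotient of the algebra of decorated forests.
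\end{rem}

\begin{thm} \label{presentation}
 We have $\Gamma(m_{\bk})=M_{\bk}$ for every index $\bk$, and $\ker\Gamma=J$.
 In particular, the elements $m_{\bk}$ form a basis of $\cH/J$, and so does $\cU$.
\end{thm}
\begin{proof}
 The case $l=1$, $v=1$ of \eqref{eq:harmonic} reads
 \[
  P_{k+1}(u)=M_{(1)}P_k(u)-P_k(M_{(1)}u)-P_1(P_k(u)).
 \]
 Since $\Gamma(\dt)=M_{(1)}$, induction on $k$ gives $\Gamma\circ B_k=P_k\circ\Gamma$.
 Hence $\Gamma(m_{\bk})=M_{\bk}$, and $\Gamma$ is surjective.
 The case $k=l=1$ of \eqref{eq:harmonic} now shows that $\Gamma(D(f,g))=0$.
 As $\ker\Gamma$ is a $B$-ideal, it contains $J$.
 We thus have a surjection $\cH_d/J_d\to\QSym_d$, which is bijective by Lemma \ref{spanning}.
 The last assertion follows, because $\cU_d$ spans $\cH_d/J_d$ and has at most $\dim\QSym_d$ elements.
\end{proof}

It remains to compute $F_{m_{\bk}}$.
For $k\ge1$ and $u\in\fH^1$, put
\[
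 R_k(u):=(-1)^k(u^--2^ku)z^{k-1}y.
\]

\begin{lem}[Key lemma for Theorem \ref{main} (ii) and (iii)] \label{key2}
 For $k\ge1$ and $f\in\cH$, we have $F_{B_k(f)}=R_k(F_f)$.
\end{lem}
\begin{proof}
 We have $R_1=R$ by \eqref{eq:R}, and $F_{\dt}=y$.
 By the recursion defining $B_k$, it suffices to prove
 \begin{equation} \label{eq:recursion}
  y\diamond R_k(u)-R_k(y\diamond u)-R(R_k(u))=R_{k+1}(u)\qquad(u\in\fH^1).
 \end{equation}
 Put $a:=(-1)^k(u^--2^ku)z^{k-1}$, so that $R_k(u)=ay$.
 Lemma \ref{minus} and \eqref{eq:z} give $(y\diamond u)^-=y\diamond u^--u^-z$.
 Using this together with \eqref{eq:z} and \eqref{eq:yy}, we obtain
 \begin{align*}
  y\diamond R_k(u)&=(ay+y\diamond a-az)y, \\
  R_k(y\diamond u)&=\bigl(y\diamond a-(-1)^ku^-z^k\bigr)y, \\
  R(R_k(u))&=(ay+az)y.
 \end{align*}
 Hence the left-hand side of \eqref{eq:recursion} is
 \[
  \bigl(-2az+(-1)^ku^-z^k\bigr)y=(-1)^{k+1}(u^--2^{k+1}u)z^ky=R_{k+1}(u). \qedhere
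 \]
\end{proof}

\begin{lem} \label{product}
 For a non-empty index $\bk=(k_1,\ldots,k_r)$, we have
 \[
  F_{m_{\bk}}=(-1)^{|\bk|-r}(2^{k_1}-1)\,z^{k_1-1}(x+2^{k_2}y)z^{k_2-1}\cdots(x+2^{k_r}y)z^{k_r-1}y.
 \]
 The polynomials $F_{m_{\bk}}$, where $\bk$ runs over all indices, form a basis of $\fH^1$.
\end{lem}
\begin{proof}
 By the definition of $R_k$,
 \[
  R_k(1)=(-1)^{k-1}(2^k-1)z^{k-1}y,\qquad R_k(wy)=(-1)^{k-1}w(x+2^ky)z^{k-1}y.
 \]
 The formula thus follows from Lemma \ref{key2}.
 Since $\fH=\Q\langle y,z\rangle$, the elements $e_{\bk}:=z^{k_1-1}y\cdots z^{k_r-1}y$ form a basis of $\fH^1$.
 Writing $x+2^ky=z+(2^k-1)y$, we see that
 \[
  F_{m_{\bk}}-(-1)^{|\bk|-r}\prod_{i=1}^r(2^{k_i}-1)\cdot e_{\bk}
 \]
 is a linear combination of elements $e_{\mathbf{l}}$ of the same weight and of smaller depth.
 In each weight, the transition matrix is therefore triangular with non-zero diagonal entries.
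\end{proof}

\begin{proof}[Proofs of Theorem \ref{main} (ii) and (iii)]
 The map $f\mapsto F_f$ vanishes on $J$.
 By Theorem \ref{presentation} and Lemma \ref{product}, it sends a basis of $\cH/J$ to a basis of $\fH^1$.
 Its kernel is thus $J$, and Theorem \ref{MT} gives $\ker\rho=J$.
 This is (ii).
 The linear independence of the $\widetilde m_{\bk}$ follows, as the $m_{\bk}$ form a basis of $\cH/J$.
 Finally, for every forest $f$,
 \begin{equation} \label{eq:relation}
  f-\sum_{\bk}c(f,\bk)\,m_{\bk}\in\ker\Gamma=J=\ker\rho,
 \end{equation}
 which proves (iii).
\end{proof}

For a forest $f$ of degree $d\ge1$, we obtain from \eqref{eq:relation} and Lemma \ref{product} the formula
\begin{equation} \label{eq:closed}
 \begin{split}
  F_f=\sum_{\substack{\bk=(k_1,\ldots,k_r)\\ |\bk|=d}}&(-1)^{d-r}(2^{k_1}-1)\,c(f,\bk) \\
  &\times z^{k_1-1}(x+2^{k_2}y)z^{k_2-1}\cdots(x+2^{k_r}y)z^{k_r-1}y.
 \end{split}
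\end{equation}
For instance, $\Gamma(B(\dt^2))=2M_{(1,1,1)}+M_{(2,1)}$, and so
\[
 F_{B(\dt^2)}=2(x+2y)^2y-3z(x+2y)y=(y-x)(x+2y)y.
\]

\begin{proof}[Proof of Corollary \ref{Cor:basis}]
 The operators $B_k$ preserve the $\Z$-span of $\cU$, so every $m_{\bk}$ lies in this span.
 For $f\notin\cU$, the only forest outside $\cU$ which occurs in the relation \eqref{eq:relation} is therefore $f$, with coefficient $1$.
 Hence these relations are linearly independent.
 If $h=\sum_fn_ff\in\ker\rho$, then
 \[
  h-\sum_{f\notin\cU}n_f\Bigl(f-\sum_{\bk}c(f,\bk)\,m_{\bk}\Bigr)\in J\cap\sspan\cU,
 \]
 and this intersection is zero by Theorem \ref{presentation}.
 This proves the assertions about bases over both $\Q$ and $\Z$.
 The last assertion follows from \eqref{eq:relation} and $J\cap\sspan\cU=0$.
\end{proof}

We close this section with the Leibniz rule used in Example \ref{Ex:der}.

\begin{prop} \label{Leibniz}
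 For an index $\bk=(k_1,\ldots,k_r)$ and $v,w\in\fH$, we have
 \[
  \widetilde m_{\bk}(vw)=\sum_{i=0}^r\widetilde m_{(k_1,\ldots,k_i)}(v)\,\widetilde m_{(k_{i+1},\ldots,k_r)}(w).
 \]
\end{prop}
\begin{proof}
 The usual coproduct $\Delta(M_{\bk})=\sum_iM_{(k_1,\ldots,k_i)}\otimes M_{(k_{i+1},\ldots,k_r)}$ of $\QSym$ is an algebra homomorphism, and it satisfies
 \[
  \Delta(P_1(u))=P_1(u)\otimes1+(\mathrm{id}\otimes P_1)\Delta(u).
 \]
 Induction on the degree thus gives $\Delta\circ\Gamma=(\Gamma\otimes\Gamma)\circ\Delta$.
 By Theorem \ref{presentation},
 \[
  \Delta(m_{\bk})-\sum_{i=0}^rm_{(k_1,\ldots,k_i)}\otimes m_{(k_{i+1},\ldots,k_r)}
  \in\ker(\Gamma\otimes\Gamma)=J\otimes\cH+\cH\otimes J.
 \]
 This element is annihilated by $\rho\otimes\rho$, and the claim follows from the rule for $\tilde f(vw)$ in Section 1.
\end{proof}

\section{Characterizations and generators of the relations}
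We collect several descriptions of the space of relations in Theorem \ref{Thm:equivalence}, and then prove Theorem \ref{Thm:generators}.
The equality $J_1=J_2$ below says that a relation can be tested on a single word, and $J_1=J_3$ says that it can be tested by counting labelings.

\begin{thm} \label{Thm:equivalence}
 Fix a non-zero element $w_0\in x\fH$.
 Then the following five subspaces of $\cH$ are equal:
 \begin{align*}
  J_1&:=\{f\in\cH\mid\tilde f=0\}, \\
  J_2&:=\{f\in\cH\mid\tilde f(w_0)=0\}, \\
  J_3&:=\{f\in\cH\mid\Gamma(f)=0\}, \\
  J_4&:=\text{the $B$-ideal generated by }\{D(f,g)\mid f,g\in\cH\}, \\
  J_5&:=\sspan\Bigl\{f-\sum_{\bk}c(f,\bk)\,m_{\bk}\Bigm| f\text{ is a forest}\Bigr\}.
 \end{align*}
\end{thm}
\begin{proof}
 Section 3 shows that $J_1=J_3=J_4=J_5$, and $J_1\subset J_2$ is clear.
 Write $w_0=xw$ and let $f\in J_2$.
 Then $F_f\diamond w=0$ by Theorem \ref{MT}.
 The elements $e_{\bk}z^n$ $(n\ge0)$ form a basis of $\fH$.
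 By \eqref{eq:z}, \eqref{eq:yy}, and \eqref{eq:harmonic}, the linear map
 \[
  e_{(k_1,\ldots,k_r)}z^n\mapsto(-1)^rM_{(k_1,\ldots,k_r)}T^n
 \]
 is an algebra isomorphism from $(\fH,\diamond)$ onto the integral domain $\QSym[T]$.
 Since $w\ne0$, we conclude that $F_f=0$, that is, $f\in J_1$.
\end{proof}

\begin{rem}
 Hasebe and Tsujie \cite{HT17} proved that non-isomorphic rooted trees have different strict order quasisymmetric functions.
 If two forests satisfy $\tilde f=\tilde g$, then $\Gamma(B(f))=\Gamma(B(g))$ by Theorem \ref{Thm:equivalence}, and hence $f=g$.
 Thus a forest is determined by its rooted tree map.
\end{rem}

For Theorem \ref{Thm:generators}, we need the following result.

\begin{lem}[Malvenuto--Reutenauer \cite{MR95}] \label{polynomial}
 The algebra $\QSym$ is a polynomial algebra over $\Q$ on homogeneous generators.
\end{lem}

Let $L_d$ be the number of generators of degree $d$.
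Then $\prod_{d\ge1}(1-T^d)^{-L_d}=(1-T)/(1-2T)$, and M\"obius inversion gives
\begin{equation} \label{eq:Ld}
 L_d=\frac1d\sum_{n\mid d}\mu\Bigl(\frac dn\Bigr)2^n\qquad(d\ge2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm:generators}]
 A subscript $+$ denotes the part of positive degree.
 Put
 \[
  G:=J/(\cH_+J+B(J)).
 \]
 Let $S\subset J$ be a set of homogeneous elements.
 If $S$ spans $G$, then it generates $J$ as a $B$-ideal, by induction on the degree.
 The converse holds because $\sspan S+\cH_+J+B(J)$ is a $B$-ideal containing $S$.
 So the number to be computed is $\dim G_d$.

 Let $K$ be the kernel of the surjection $\cH_+/\cH_+^2\to\QSym_+/\QSym_+^2$ induced by $\Gamma$.
 Since $\Gamma$ maps $\cH_+^2$ onto $\QSym_+^2$, we can choose homogeneous elements $a_i\in J$ whose classes form a basis of $K$.
 By Lemma \ref{polynomial}, we can also choose homogeneous elements $b_j\in\cH$ such that the $\Gamma(b_j)$ freely generate $\QSym$.
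 The classes of the $a_i$ and the $b_j$ together form a basis of $\cH_+/\cH_+^2$.
 As $\cH$ is the polynomial algebra on the rooted trees, it is freely generated by the $a_i$ and the $b_j$.
 Hence $J=\ker\Gamma$ is the ideal generated by the $a_i$, and the natural map $J/\cH_+J\to K$ is an isomorphism.

 The trees of degree $d$ form a basis of $(\cH_+/\cH_+^2)_d$, so $B$ induces an isomorphism $\cH_{d-1}\to(\cH_+/\cH_+^2)_d$.
 It follows that $\dim K_d=\dim\cH_{d-1}-L_d$, and that the image of $B(J_{d-1})$ in $K_d$ has dimension $\dim J_{d-1}$.
 For $d\ge2$, we obtain
 \[
  \dim G_d=\dim\cH_{d-1}-\dim J_{d-1}-L_d=2^{d-2}-L_d.
 \]
 Together with \eqref{eq:Ld}, this proves the theorem.
\end{proof}

\end{document}
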